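\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title[Variational principles for the period of damped oscillators]{Variational principles for the period of damped and self-sustained oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benguria and Depassier characterized the period of a conservative oscillator by two dual variational principles. We obtain maximum and minimum principles for the Li\'enard equation, where no quadrature is available. If the amplitude is given, the damping may be arbitrary. For limit cycles, under a monotonicity condition, no information on the orbit is needed: the period is the infimum of a convex functional, and the supremum of a concave one, of one number and one function of one variable. For symmetric, nondegenerate oscillators both extrema are attained, the error is quadratic in that of the trial function, and for analytic data the bounds converge exponentially. For the van der Pol equation we give the functional in closed form.
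\end{abstract}

\maketitle

\section{Introduction}

A particle subject to a restoring force and to a friction that depends on its position obeys the Li\'enard equation
\begin{equation}
\ddot u+\phi(u)\dot u+f(u)=0 .
\label{lienard}
\end{equation}
We write $V(u)=\int_0^u f$ and $F(u)=\int_0^u\phi$. If $\phi=0$, the energy is conserved and the period $T$ is given by a quadrature. If $\phi$ changes sign, the oscillator may sustain a limit cycle. In general there is then no formula for its period or its amplitude.

For $\phi=0$ and odd $f$, Benguria and Depassier \cite{BD96,BD04} showed that the quarter period $\tau$ at amplitude $u_m$ satisfies
\begin{equation}
\tau^2=\max_{g}\frac{\left(\int_0^{u_m}g'^{1/3}du\right)^3}{2\int_0^{u_m}fg\,du},
\qquad
\frac1{\tau^2}=\max_{\sigma\ge0}\frac{2\int_0^{u_m}(1-2\sigma)w_\sigma\,du}{\left(\int_0^{u_m}w_\sigma\,du\right)^3}.
\label{BD}
\end{equation}
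Here $g(0)=0$, $g'>0$ and $w_\sigma^2=(1+\sigma)/(V(u_m)-V(u))$. The second formula is the main result of \cite{BD04}. Together they enclose the period as closely as one wishes, but both rest on the conservation of energy.

Less is known when there is friction. The variational principles of \cite{BD99,DM01} concern the location of limit cycles, not their period. Estimates for Li\'enard cycles and their periods are given in \cite{PW64,Sm70}. The method of auxiliary functions yields sharp bounds on time averages \cite{TGD18}, and a variant of it yields lower bounds on periods \cite{PG25}; its trial functions depend on all the phase space variables. Two-sided bounds on a functional of the solution of a monotone equation, which involve the adjoint problem, go back to \cite{BR74,SN76}. We use both ideas, namely adding an exact differential and choosing it through the adjoint equation.

Our purpose is to extend the two-sided characterization of the period to (\ref{lienard}). We show that small, explicit families of differentials, labelled by one function of one variable, already give the period exactly. To our knowledge no such principles were known for the period of a limit cycle. In Section 2 we treat arbitrary damping at a given amplitude, which includes the problem of \cite{BD04}. Section 3 contains the main result, for limit cycles of unknown amplitude. In Section 4 we apply it to the van der Pol equation.

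\section{Two variational principles at a given amplitude}

In this section $\phi\in C[0,u_m]$, $f\in C^1[0,u_m]$ and $f>0$ on $(0,u_m]$. We consider a solution of (\ref{lienard}) that starts at rest at $u_m$ and first reaches $u=0$ at time $\tau$, with nonzero speed. If $uf(u)>0$ for $u\ne0$, every periodic orbit consists of four such arcs, up to the changes $u\to-u$ and $t\to-t$, which preserve the form of (\ref{lienard}).

Since $\ddot u<0$ at any zero of $\dot u$, the motion is monotone. The speed $p=-\dot u$, as a function of $u$, is absolutely continuous and satisfies
\begin{equation}
p'=\phi-\frac fp,\qquad p(u_m)=0,\qquad \tau=\int_0^{u_m}\frac{du}{p}.
\label{speed}
\end{equation}
In what follows we need the solution $\psi_0$ of the adjoint problem
\[
\ddot\psi_0-\phi(u)\dot\psi_0+f'(u)\psi_0=0,\qquad \psi_0(\tau)=0,\qquad \dot\psi_0(\tau)=1/\dot u(\tau).
\]
The quantity $\dot\psi_0\dot u+f\psi_0$ is constant in time and equals $1$. Hence, as a function of $u$,
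\begin{equation}
p^2\psi_0'+f\psi_0=1,\qquad \psi_0(0)=0 .
\label{adjoint}
\end{equation}
Moreover, $p\psi_0'=-\dot\psi_0$ is continuous on $[0,u_m]$ and positive at $u=0$. By (\ref{adjoint}), $\psi_0'>0$ at any zero of $\psi_0$, so $\psi_0>0$ on $(0,u_m)$.

\begin{theorem}
For every damping $\phi$,
\begin{equation}
\tau=\max_{K,\psi}\left\{\int_0^{u_m}\Big[2\sqrt{(1-\psi f)(\psi'+K\phi)}+\psi\phi-Kf\Big]du-\frac{\psi(0)^2}{2K}\right\},
\label{max}
\end{equation}
where $K>0$ and $\psi$ is absolutely continuous, with $\psi f\le1$ and $\psi'+K\phi\ge0$.
\end{theorem}

\begin{proof}
Adding the derivative of $\frac12Kp^2+\psi p$ to the integrand in (\ref{speed}) gives
\[
\tau=\int_0^{u_m}\Big[\frac{1-\psi f}{p}+(\psi'+K\phi)p+\psi\phi-Kf\Big]du+\frac K2p(0)^2+\psi(0)p(0).
\]
Apply the arithmetic--geometric mean inequality to the first two terms of the integrand, and complete the square in $p(0)$. This shows that $\tau$ is at least the expression in braces. Equality holds if $p^2(\psi'+K\phi)=1-\psi f$ and $\psi(0)=-Kp(0)$.

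By (\ref{speed}) and (\ref{adjoint}), $\psi=\psi_0-Kp$ satisfies both conditions. For this choice $p(\psi'+K\phi)=p\psi_0'+Kf$. This is positive for large $K$, because $p\psi_0'$ is bounded, and positive near $u=0$. Then also $1-\psi f\ge0$, so the pair is admissible.
\end{proof}

The bounds in the opposite direction are given by the following theorem.

\begin{theorem}
For every damping $\phi$,
\begin{equation}
\tau=\min_{h,q}\int_0^{u_m}\sup_{w>0,\ qw\le1}\big[(1-h')w+h\phi w^2-hfw^3\big]\,du ,
\label{min}
\end{equation}
where $h\in C^1[0,u_m]$, $h\ge0$, $h(0)=h(u_m)=0$, and $q$ is continuous with $0\le q\le p$. If $\phi\le0$, the minimum is attained with $q=0$. In particular, for $\phi=0$,
\begin{equation}
\tau=\frac{2}{3\sqrt3}\,\min_h\int_0^{u_m}\frac{(1-h')_+^{3/2}}{\sqrt{fh}}\,du ,
\label{mincons}
\end{equation}
with $h>0$ on $(0,u_m)$.
\end{theorem}

\begin{proof}
The function $v=1/p$ satisfies $v'=fv^3-\phi v^2$. Since $p^2\sim2f(u_m)(u_m-u)$ near $u_m$, the product $hv$ vanishes at both ends. Therefore $\tau=\int[v-(hv)']\,du$. This integrand is the bracket in (\ref{min}) at $w=v$, which proves the inequality. Equality holds for $h=0$, $q=p$.

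Now take $h=\psi_0p^2$. By (\ref{speed}) and (\ref{adjoint}), $1-h'=3hfv^2-2h\phi v$. The bracket at $w$ minus the bracket at $v$ is then
\[
-h\,(w-v)^2\big[f\,(w+2v)-\phi\big],
\]
which is nonpositive for all $w>0$ if $\phi\le0$. Evaluating the supremum for $\phi=0$ gives (\ref{mincons}).
\end{proof}

\begin{remark}
One can verify $q\le p$ without knowing $p$. It holds if $q\in C^1[0,u_m)$, $q(u_m)=0$ and $q(\phi-q')\le f$. Indeed, $q-p$ is then nondecreasing wherever it is positive, and it vanishes at $u_m$.
\end{remark}

\begin{remark}
For $\phi=0$, the choice $h=0$, $q=\sqrt2/w_\sigma$ gives $\tau^{-2}\ge2(\int w_\sigma)^{-2}$. Since $1-2\sigma\le1$, this is at least as good as the second bound in (\ref{BD}), for every $\sigma$. Formula (\ref{mincons}) removes altogether the need for a trial function lying on one side of the exact solution.
\end{remark}

\section{Two variational principles for a limit cycle}

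The amplitude of a limit cycle is not known in advance, and we now dispense with it. Let $f,\phi\in C^\infty(\mathbb R)$, with $uf(u)>0$ for $u\ne0$, $f'(0)>0$, and $V(u)\to\infty$ as $|u|\to\infty$. The Conti--Filippov variable $z=\operatorname{sgn}(u)\sqrt{2V(u)}$ is a smooth coordinate on $\mathbb R$, and
\[
m(z)=\frac{z}{f(u)}>0,\qquad k(z)=\frac{F(u)}{z}
\]
are smooth functions. We assume
\begin{equation}
zk'(z)>0\quad\text{for }z\ne0,\qquad \liminf_{|u|\to\infty}f(u)F(u)>0 .
\tag{H}
\end{equation}
Monotonicity along rays, and its use to show that cycles are star-shaped and unique, are classical ideas that go back to Sansone, Massera and Conti; see \cite{SV11}. For part of the result we also assume
\begin{equation}
f\text{ is odd},\qquad \phi\text{ is even},\qquad k''(0)>0 .
\tag{S}
\end{equation}
Both hypotheses hold for the Duffing--van der Pol oscillator, $\phi=\mu(u^2-1)$ and $f=u+\delta u^3$, for all $\mu>0$ and $\delta\ge0$. Indeed, $k=\mu(u^2/3-1)(1+\delta u^2/2)^{-1/2}$ has a positive derivative with respect to $u^2$.

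Write $S=\sin\theta$ and $C=\cos\theta$. A \emph{trial pair} $(\kappa,a)$ consists of a real number $\kappa$ and a $2\pi$-periodic function $a(\theta)$ such that $a'=\beta S^2$ with $\beta$ continuous. We put $\|a\|=\max|a|+\max|\beta|$ and define
\begin{equation}
L[\kappa,a](\theta,z)=\frac{m(z)+2k(z)(\kappa S^2-az^2)}{\Omega}+\beta z^2,
\qquad \Omega=1-k(z)SC .
\label{L}
\end{equation}
With $I(\theta)=\{z: zS\ge0,\ \Omega>0\}$, let
\[
\mathcal U[\kappa,a]=\int_0^{2\pi}\sup_{z\in I(\theta)}L\,d\theta,
\qquad
\mathcal L[\kappa,a]=\int_0^{2\pi}\inf_{z\in I(\theta)}L\,d\theta .
\]
Infinite values are allowed. Since $L$ is affine in $(\kappa,a)$, the functional $\mathcal U$ is convex and $\mathcal L$ is concave. Neither refers to a solution of (\ref{lienard}).

\begin{theorem}\label{main}
Assume {\rm(H)}, and let $T$ be the least period of a nonconstant periodic solution of (\ref{lienard}).

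{\rm(i)} As $(\kappa,a)$ ranges over all trial pairs,
\[
T=\sup\mathcal L[\kappa,a]=\inf\mathcal U[\kappa,a].
\]

{\rm(ii)} If {\rm(S)} holds, both extrema are attained. For every sufficiently large $\kappa$ there are $a_\pm$ with $\mathcal L[-\kappa,a_-]=T=\mathcal U[\kappa,a_+]$.

{\rm(iii)} For these pairs there is a constant $M$ such that, whenever $\|e\|$ is small enough,
\[
T-M\|e\|^2\le\mathcal L[-\kappa,a_-+e]\le T\le\mathcal U[\kappa,a_++e]\le T+M\|e\|^2 .
\]
If in addition $f$ and $\phi$ are real analytic, the best bounds obtained from trigonometric polynomials $a$ of degree $n$ converge to $T$ exponentially fast in $n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the orbit is star-shaped.}
Let $y=\dot u+F(u)$ and $ds=dt/m$. Then (\ref{lienard}) becomes
\[
z_s=y-kz,\qquad y_s=-z .
\]
Put $z=\sqrt\rho\,S$ and $y=\sqrt\rho\,C$, where $\rho>0$ on the orbit. Then $\theta_s=\Omega$ and $\rho_s=-2kz^2$. The function $W=\rho\,\Omega=yz_s+z^2$ satisfies
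\[
W_s=-kW-zk'(z)\,yz_s .
\]
Where $z=0$ we have $W=y^2>0$, and such points exist because $y$ is periodic. At a zero of $W$ we would thus have $z\ne0$ and $W_s=z^3k'(z)>0$. A periodic function cannot cross zero only upwards, so $\Omega>0$ along the orbit. Being a simple closed curve, the orbit turns once around the origin. It is therefore the graph of a $2\pi$-periodic function $\rho_*(\theta)>0$.

A star will denote evaluation at $z_*(\theta)=\sqrt{\rho_*}\,S$, which belongs to $I(\theta)$. We have
\begin{equation}
\rho_*'=-\frac{2k_*z_*^2}{\Omega_*},\qquad T=\int_0^{2\pi}\frac{m_*}{\Omega_*}\,d\theta .
\label{polar}
\end{equation}
It follows that $L_*=m_*/\Omega_*+(a\rho_*-\kappa\log\rho_*)'$. Hence, for every trial pair,
\begin{equation}
T=\int_0^{2\pi}L_*\,d\theta ,
\label{null}
\end{equation}
and so $\mathcal L\le T\le\mathcal U$.

\emph{Step 2: a comparison identity.}
On the set $\mathcal D=\{(\theta,z):zS\ge0\}$ define
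\[
\Delta=(z^2-z_*^2)\big(k(z)-k_*\big).
\]
By (H), $\Delta>0$ unless $z=z_*$. Take $a=\kappa/\rho_*+b$, where $b$ is periodic and $b'=\gamma S^2$ with $\gamma$ continuous. By (\ref{polar}), $\beta=2\kappa k_*/(\rho_*\Omega_*)+\gamma$, so $(\kappa,a)$ is a trial pair. Its Lagrangian is
\[
L=L[0,b]+\frac{2\kappa}{\rho_*}\Big[\frac k\Omega(z_*^2-z^2)+\frac{k_*}{\Omega_*}z^2\Big].
\]
Since $k/\Omega-k_*/\Omega_*=(k-k_*)/(\Omega\Omega_*)$, we obtain
\begin{equation}
\Omega\,(L-L_*)=N_b-\frac{2\kappa}{\rho_*\Omega_*}\,\Delta,
\label{key}
\end{equation}
where
\[
N_b=m-2bkz^2+\big(\gamma z^2-L[0,b]_*\big)\,\Omega .
\]
The function $N_b$ does not depend on $\kappa$, has no poles, and vanishes at $z=z_*$.

Fix $Z>1+\max|z_*|$ so large that $fF$ is bounded below by a positive constant for $|z|\ge Z$. On that part of $\mathcal D$, the monotonicity of $k$ gives $k\ge c$ and $\Delta\ge c\,z^2k$ for some $c>0$. Moreover, $m=z^2k/(fF)$. Consequently
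\begin{equation}
1+m+k+z^2+z^2k=O(\Delta),\qquad N_b=O(\Delta)\qquad(|z|\ge Z),
\label{far}
\end{equation}
uniformly in $\theta$.

\emph{Step 3: proof of} (i).
Take $b=0$ and let $\varepsilon>0$. There is $d>0$ such that $\Omega>0$ and $|N_0|\le\varepsilon\Omega$ whenever $|z-z_*|\le d$. On the rest of $\mathcal D$ the quotient $|N_0|/\Delta$ is bounded, by compactness and (\ref{far}). Hence (\ref{key}) gives $L\le L_*+\varepsilon$ on $I(\theta)$ when $\kappa$ is large, and $L\ge L_*-\varepsilon$ when $-\kappa$ is large. By (\ref{null}), the corresponding bounds are within $2\pi\varepsilon$ of $T$.

\emph{Step 4: proof of} (ii).
Under (S), $m$ and $k$ are smooth even functions of $z$. By Whitney's theorem \cite{Wh43} they are smooth functions of $\xi=z^2\in[0,\infty)$, and $k_\xi>0$ on this closed half-line. Decreasing $c$ if necessary, we have
\begin{equation}
\Delta\ge c\,(\xi-\xi_*)^2\qquad(\xi\le Z^2).
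\label{near}
\end{equation}
We choose $b$ so that $\partial_\xi L[0,b]$ vanishes at $\xi_*$. This means that $b'=\gamma S^2$ with
\begin{equation}
\gamma=2b\,\Big(\partial_\xi\frac{\xi k}{\Omega}\Big)_*-\Big(\partial_\xi\frac m\Omega\Big)_* .
\label{b}
\end{equation}
This is a linear equation for $b$ with periodic coefficients. The coefficient of $b$ is
\[
\frac{2S^2k_*}{\Omega_*}+\frac{2S^2\xi_*(k_\xi)_*}{\Omega_*^2}.
\]
The first term equals $-(\log\rho_*)'$ and has mean zero. The second has positive mean. The equation therefore has a unique periodic solution, and (\ref{b}) shows that $\gamma$ is continuous.

For this $b$, the function $N_b$ has a double zero at $\xi_*$. By Taylor's formula, (\ref{near}) and (\ref{far}), the quotient $|N_b|/\Delta$ is bounded on all of $\mathcal D$. Put $a_\pm=\pm\kappa/\rho_*+b$. For large $\kappa$, the identity (\ref{key}) for the pairs $(\pm\kappa,a_\pm)$ gives
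\begin{equation}
\pm\,\Omega\,(L-L_*)\le-\Delta .
\label{strict}
\end{equation}
Thus the supremum of $L$ over $I(\theta)$ for the upper sign, and its infimum for the lower sign, equal $L_*$. Now (ii) follows from (\ref{null}).

\emph{Step 5: proof of} (iii).
Let $e'=\eta S^2$. Adding $e$ to $a_\pm$ adds $E=-2e\xi k/\Omega+\eta\xi$ to $L$. It therefore adds
\[
R=-2e\xi k+(\eta\xi-E_*)\,\Omega
\]
to $\Omega(L-L_*)$. Since $R$ vanishes at $\xi_*$, there is $M_1$ such that $|R|\le M_1\|e\|\,|\xi-\xi_*|$ for $\xi\le Z^2$. By (\ref{far}) we may also assume $|R|\le M_1\|e\|\Delta$ for $\xi\ge Z^2$.

If $\|e\|$ is small, (\ref{near}) shows that $|R|-\Delta\le0$ outside the interval $|\xi-\xi_*|\le M_1\|e\|/c$. Inside it, $|R|-\Delta\le M_1^2\|e\|^2/(4c)$ and $\Omega\ge\frac12\min\Omega_*$. By (\ref{strict}), $\pm(L-L_*)=O(\|e\|^2)$ from above, uniformly on $I(\theta)$ and in $\theta$. The estimate follows from (\ref{null}), which also holds for the perturbed pair.

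Finally, if the data are analytic, so are $\rho_*$, $b$ and $\beta_\pm=a_\pm'/S^2$. For $n\ge4$, let $\beta_n$ be the Fourier sum of $\beta_\pm$ of degree $n-2$. As $S^2$ has degree two, $\int_0^{2\pi}\beta_nS^2=\int_0^{2\pi}\beta_\pm S^2=0$. Hence $a_n=a_\pm(0)+\int_0^\theta\beta_nS^2$ is an admissible trigonometric polynomial of degree at most $n$, and $\|a_n-a_\pm\|$ decays exponentially.
\end{proof}

\begin{remark}
Let $Q(u)$ be smooth, with $Q=O(fF)$ at infinity, and even if (S) is used. Replacing $m$ by $mQ$ in (\ref{L}), the same proof characterizes $\int_0^TQ(u)\,dt$. For $Q=\phi$ this gives two-sided bounds on the Floquet multiplier $\exp(-\int_0^T\phi\,dt)$.
\end{remark}

\begin{remark}
The threshold for $\kappa$ and the constants in (iii) depend on the equation, and we have not estimated them. The bounds $\mathcal L\le T\le\mathcal U$ do not involve them. Equations with several limit cycles are covered only by Section 2.
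\end{remark}

\section{An application: The van der Pol equation}

We now consider
\begin{equation}
\ddot u+\mu(u^2-1)\dot u+u=0,\qquad\mu>0,
\label{vdp}
\end{equation}
which has exactly one limit cycle by Li\'enard's theorem (see \cite{SV11}). Here $z=u$, $m=1$ and $k=\mu(z^2/3-1)$, and the variable $z$ can be eliminated. For a trial pair $(\kappa,\alpha)$ let
\[
\Lambda=2\alpha+\alpha'\cot\theta,\qquad P=2\alpha(1+\mu SC)-S^2C^2-2\kappa S^3C .
\]
If $\Lambda P>0$ for all $\theta$, define
\begin{equation}
\mathcal J[\kappa,\alpha]=\int_0^{2\pi}\left[1+\frac{\mu\alpha'}{S^2}+\frac{\Lambda}{S^2C^2}\Big(1-\sqrt{P/\Lambda}\Big)^2\right]d\theta .
\label{J}
\end{equation}
The integrand is continuous, because
\[
\Lambda-P=2B\,SC,\qquad 2B=\alpha'/S^2+SC+2\kappa S^2-2\mu\alpha .
\]

\begin{theorem}
For every $\mu>0$, the period of the limit cycle of (\ref{vdp}) is
\[
T=\min_{\Lambda>0,\ P>0}\mathcal J[\kappa,\alpha]=\max_{\Lambda<0,\ P<0}\mathcal J[\kappa,\alpha].
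\]
\end{theorem}

\begin{proof}
Put $a=\mu\alpha/3$ in (\ref{L}), so that $az^2=\alpha(k+\mu)$. Then
\begin{equation}
L=1+\frac{\mu\alpha'}{S^2}+\frac{2Bk-\Lambda k^2}{\Omega}.
\label{quad}
\end{equation}
For $SC\ne0$, substituting $k=(1-\Omega)/(SC)$ turns the last term into
\[
\frac{\Lambda}{S^2C^2}\left[\Big(1-\sqrt{P/\Lambda}\Big)^2-\frac1\Omega\Big(\Omega-\sqrt{P/\Lambda}\Big)^2\right].
\]
By (\ref{null}), $\mathcal J\ge T$ if $\Lambda>0$ and $\mathcal J\le T$ if $\Lambda<0$. Equality holds if $P=\Lambda\Omega_*^2$.

Take now one of the optimal pairs of Theorem \ref{main}(ii). By (\ref{quad}), $\Omega(L-L_*)$ is a quadratic polynomial in $k$ with leading coefficient $-\Lambda$. By Step 4 it has a double zero at $k_*$, so it equals $-\Lambda(k-k_*)^2$. By (\ref{strict}), $\Lambda$ is positive for the pair $(\kappa,a_+)$ and negative for $(-\kappa,a_-)$. Evaluating the polynomial at $k=1/(SC)$ gives $P=\Lambda\Omega_*^2$. This extends by continuity to $SC=0$.
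\end{proof}

The functional $\mathcal J$ is smooth near these optimal pairs, and stationary at them. Its error is therefore quadratic as well, and for each $\mu$ trigonometric polynomials give exponentially convergent bounds.

We end with explicit trial pairs for $0<\mu\le\frac12$. Let $\nu=\pm2$, $x=S^2$ and
\[
j=\tfrac43x-1,\qquad \lambda=\nu+\tfrac12(1-x)^2,\qquad e_0=-\tfrac16x\,(2\nu+1-3x+x^2),
\]
and choose
\[
\kappa=\frac{\mu(8\nu+1)}{12},\qquad \alpha=\frac\nu2+\frac{1-x^2}{4}+\mu SC\,e_0 .
\]
A direct computation gives
\[
\alpha'/S^2=-SC+\mu D,\quad B=\mu(\lambda j-\mu SC\,e_0),\quad \Lambda=\lambda+\mu SC\,e_1,\quad P=\lambda+\mu SC\,e_2,
\]
where
\begin{align*}
D&=\nu j+\tfrac43x^3-\tfrac{25}6x^2+\tfrac{19}6x-\tfrac12,\\
e_1&=\nu(\tfrac23x-1)+x^3-\tfrac{19}6x^2+\tfrac{17}6x-\tfrac12,\\
e_2&=\nu(1-2x)-\tfrac13x^3+\tfrac12x^2-\tfrac12x+\tfrac12+2\mu SC\,e_0 .
\end{align*}
For $0\le x\le1$ we have $|e_0|\le\frac56x$, $|e_1|\le3$, $|e_2|\le3$ and $|\lambda|\ge\frac32$. Since $\mu|SC|\le\frac14$, both $\Lambda$ and $P$ have the sign of $\nu$ and modulus at least $\frac34$. Thus $\nu=2$ gives an upper bound on $T$, and $\nu=-2$ a lower bound.

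The last term in (\ref{J}) has the sign of $\nu$, and its modulus is
\[
\frac{4B^2}{(\sqrt{|\Lambda|}+\sqrt{|P|})^2}\le\frac12\Big(\frac{B^2}{|\Lambda|}+\frac{B^2}{|P|}\Big).
\]
Both bounds therefore remain valid if that term is replaced by $\frac12(B^2/\Lambda+B^2/P)$. For $i=1,2$,
\begin{equation}
\frac{B^2}{\lambda+\mu SC\,e_i}=\mu^2\lambda j^2-\mu^3SC\,(2je_0+j^2e_i)+\mu^4\,\frac{S^2C^2(e_0+je_i)^2}{\lambda+\mu SC\,e_i}.
\label{split}
\end{equation}
Denote the mean over $\theta$ by $\langle\cdot\rangle$. The product of $SC$ with any function of $x$ has mean zero, and
\[
\langle D\rangle=-\tfrac\nu3-\tfrac1{16},\quad \langle\lambda j^2\rangle=\tfrac\nu3+\tfrac18,\quad \langle S^2C^2j^2\rangle=\tfrac1{36},\quad \langle S^2C^2x^2\rangle=\tfrac5{128}<\tfrac1{25}.
\]
The terms of order $\mu^2$ thus add up to $\mu^2/16$. After averaging over $i$, the middle term of (\ref{split}) contributes $-\mu^4\langle S^2C^2j^2e_0\rangle$, which has modulus at most $\frac5{216}\mu^4$. By Minkowski's inequality, the last term contributes at most $\frac43(\frac16+\frac12)^2\mu^4=\frac{16}{27}\mu^4$ in modulus. Since $\frac5{216}+\frac{16}{27}<\frac58$,
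\[
\left|\frac{T}{2\pi}-1-\frac{\mu^2}{16}\right|\le\frac58\,\mu^4\qquad\text{for }0<\mu\le\tfrac12 .
\]
These two trial pairs therefore reproduce the classical Lindstedt coefficient $1/16$ from both sides, with an explicit bound on the remainder. The constant $5/8$ comes from rough estimates of (\ref{J}) and is far from optimal.

\begin{thebibliography}{99}

\bibitem{BR74} M. F. Barnsley and P. D. Robinson, \emph{Bivariational bounds}, Proc. Roy. Soc. London Ser. A \textbf{338} (1974), 527--533.

\bibitem{BD96} R. D. Benguria and M. C. Depassier, \emph{A variational principle for eigenvalue problems of Hamiltonian systems}, Phys. Rev. Lett. \textbf{77} (1996), 2847--2850.

\bibitem{BD99} R. D. Benguria and M. C. Depassier, \emph{Variational principle for limit cycles of the Rayleigh--van der Pol equation}, Phys. Rev. E \textbf{59} (1999), 4889--4893.

\bibitem{BD04} R. D. Benguria and M. C. Depassier, \emph{Variational calculation of the period of nonlinear oscillators}, arXiv:nlin/0409003 (2004).

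\bibitem{DM01} M. C. Depassier and J. Mura, \emph{Variational approach to a class of nonlinear oscillators with several limit cycles}, arXiv:nlin/0103034 (2001).

\bibitem{PG25} J. P. Parker and D. Goluskin, \emph{Computation of minimal periods for ordinary differential equations}, arXiv:2510.13650 (2025).

\bibitem{PW64} P. J. Ponzo and N. Wax, \emph{On certain relaxation oscillations: confining regions}, Report R-228, Coordinated Science Laboratory, University of Illinois, 1964.

\bibitem{SV11} M. Sabatini and G. Villari, \emph{On the uniqueness of limit cycles for Li\'enard equation: the legacy of G. Sansone}, arXiv:1101.2761 (2011).

\bibitem{SN76} M. J. Sewell and B. Noble, \emph{General estimates for linear functionals in nonlinear problems}, MRC Technical Summary Report 1703, University of Wisconsin, 1976.

\bibitem{Sm70} R. A. Smith, \emph{Period bound for autonomous Li\'enard oscillations}, Quart. Appl. Math. \textbf{27} (1970), 516.

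\bibitem{TGD18} I. Tobasco, D. Goluskin and C. R. Doering, \emph{Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems}, Phys. Lett. A \textbf{382} (2018), 382--386.

\bibitem{Wh43} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
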